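\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\hB}{h^{B}_{top}}
\newcommand{\hh}{\tilde h}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title[Saturated sets along arbitrary F{\o}lner sequences]{The topological entropy of saturated sets along arbitrary F{\o}lner sequences}
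\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B05, 37B40, 37A35}

\begin{document}

\begin{abstract}
For an amenable group action with the specification property, we give a formula for the Bowen entropy of every saturated set along every F{\o}lner sequence $\cF$. It shows that the variational principle $\hB(G_K(\cF),\cF)=\inf_{\mu\in K}h_\mu$ of Ren, Tian and Zhou remains true for disconnected $K$ whenever $G_K(\cF)$ is non-empty, and we determine when this is the case. Their growth condition on $\cF$ is replaced by a necessary and sufficient one, the vanishing of an exponent $\theta(\cF)$. In general the principle fails by at most $\theta(\cF)$, and this constant is optimal for each F{\o}lner sequence.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a countably infinite discrete amenable group, and a dynamical system $(X,G)$ is an action of $G$ by homeomorphisms on a compact metric space $X$. We write $M(X)$ for the space of Borel probability measures, $M(X,G)$ for the invariant ones, and $h_\mu=h_\mu(X,G)$ for the metric entropy.

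For a non-empty finite set $F\subset G$ put $\cE_F(x)=\frac1{|F|}\sum_{g\in F}\delta_{gx}$. Given a F{\o}lner sequence $\cF=\{F_n\}$, the limit points of $\cE_{F_n}(x)$ form a non-empty compact set $V(x)\subset M(X,G)$. For non-empty compact $K\subset M(X,G)$ let
\[
G_K(\cF)=\{x\in X\mid V(x)=K\}.
\]
A union of such sets is called \emph{saturated}. Level sets and irregular sets of ergodic averages are saturated, which explains the role of this notion in multifractal analysis.

For a single map, Bowen \cite{Bow} showed that the generic points of an ergodic measure $\mu$ form a set of entropy $h_\mu$. Sigmund \cite{Sig} proved that $G_K\ne\emptyset$ for all connected $K$ under specification, and Pfister and Sullivan \cite{PS} computed the entropy of $G_K$. For amenable groups, Bowen's entropy $\hB(\cdot,\cF)$ was defined by Zheng and Chen \cite{ZC}, and generic points were treated by Zhang \cite{Zha}. Ren, Tian and Zhou \cite[Theorem 1.1]{RTZ} then proved that
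\begin{equation}\label{eq:RTZ}
\hB(G_K(\cF),\cF)=\inf\{h_\mu\mid \mu\in K\}
\end{equation}
when the system has the specification and uniform separation properties, $|F_n|/\log n\to\infty$, and $K$ is connected. The packing and upper capacity entropies are studied in \cite{ZRZ}. For a single map, versions for metric mean dimension appear in \cite{Yuan,JLY}.

The last two hypotheses cost nothing in the classical case, where $|F_n|=n$ and $V(x)$ is always connected. For general F{\o}lner sequences they are real restrictions. As noted in \cite{RTZ}, $V(x)$ can be disconnected, while the construction there needs connectedness. We remove both hypotheses and describe what happens to \eqref{eq:RTZ}.

Three definitions are needed. First, call $I\subset\mathbb N$ a \emph{net} for $\cF$ if $\inf_{m\in I}|F_n\triangle F_m|/|F_n|\to0$ as $n\to\infty$, and put
\[
\theta(\cF)=\inf\Big\{t>0\ \Big|\ \sum_{m\in I}e^{-t|F_m|}<\infty\text{ for some net }I\Big\}\in[0,\infty].
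\]
Second, a \emph{profile} is any map $\Phi:G\to M(X,G)$, and $V(\Phi)$ is the set of limit points of $\frac1{|F_n|}\sum_{g\in F_n}\Phi(g)$. Third, let $h_\mu(\eps)$ be the infimum of $h_\mu(\alpha,G)$ over finite Borel partitions $\alpha$ of diameter at most $\eps$ (see \cite{GS}), and put
\[
\underline h(K)=\lim_{\eps\to0}\ \inf_{\mu\in K}h_\mu(\eps).
\]
We work with the almost specification property, which follows from specification (Section \ref{sec:spec}).

\begin{theorem}\label{thm:A}
Let $(X,G)$ have the almost specification property. Let $\cF$ be any F{\o}lner sequence and $K\subset M(X,G)$ any non-empty compact set.
\begin{enumerate}
\item $G_K(\cF)\neq\emptyset$ if and only if $K=V(\Phi)$ for some profile $\Phi$. This holds for every connected $K$.
\item If $G_K(\cF)\ne\emptyset$, then
\[
\underline h(K)\le \hB(G_K(\cF),\cF)\le\min\Big\{\underline h(K)+\theta(\cF),\ \sup_{\mu\in K}h_\mu\Big\}.
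\]
\item Under uniform separation, $\underline h(K)=\inf_{\mu\in K}h_\mu$. If also $\theta(\cF)=0$, then \eqref{eq:RTZ} holds for every $K$, connected or not, with $G_K(\cF)\neq\emptyset$.
\end{enumerate}
\end{theorem}

Taking $I=\mathbb N$ shows that $\theta(\cF)=0$ when $|F_n|/\log n\to\infty$, so Theorem \ref{thm:A} contains \cite[Theorem 1.1]{RTZ}. Every increasing sequence and every tempered sequence also has $\theta(\cF)=0$ (Remark \ref{rem:tempered}). Disconnected sets occur along very simple sequences: if $F_n\subset F_{n+1}$ and $|F_n|/|F_{n+1}|\to0$, then every $G_K(\cF)$ is non-empty (Proposition \ref{prop:nested}).

The exponent $\theta(\cF)$ cannot be improved for any F{\o}lner sequence.

\begin{theorem}\label{thm:B}
Let $\cF$ be a F{\o}lner sequence with $\theta(\cF)>0$.
\begin{enumerate}
\item If $(X,G)$ has the almost specification property and two invariant measures with different finite entropies, then there is a segment $K\subset M(X,G)$ with
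\[
\hB(G_K(\cF),\cF)=\max_{\mu\in K}h_\mu>\min_{\mu\in K}h_\mu .
\]
\item For each $0<t<\theta(\cF)$ there are a full shift on a finite alphabet and a segment $K$ of its invariant measures with $\hB(G_K(\cF),\cF)=\min_{\mu\in K}h_\mu+t$.
\end{enumerate}
\end{theorem}

Thus, in any system with specification, uniform separation and a non-constant entropy map, \eqref{eq:RTZ} holds for all connected $K$ \emph{if and only if} $\theta(\cF)=0$.

Both theorems come from an exact formula, which assumes nothing about the F{\o}lner sequence or the saturated set. Call $c=\{c_n\}\subset[0,\infty)$ a \emph{cost sequence} if
\[
\sum_n e^{-c_n|F_n|}<\infty .
\]
By Kraft's inequality, $c_n|F_n|$ may be thought of as the length of a code word for the index $n$. Let $V_c(x)\subset M(X,G)\times[0,\infty]$ be the set of limit points of the pairs $(\cE_{F_n}(x),c_n)$.

\begin{theorem}\label{thm:C}
Let $(X,G)$ have the almost specification property and let $\cF$ be any F{\o}lner sequence. For every non-empty saturated set $Z$,
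\[
\hB(Z,\cF)=\lim_{\eps\to0}\ \inf_{c}\ \sup_{x\in Z}\ \inf_{(\mu,t)\in V_c(x)}\big(h_\mu(\eps)+t\big),
\]
where $c$ ranges over all cost sequences. Under uniform separation, the limit can be dropped and $h_\mu(\eps)$ replaced by $h_\mu$. If moreover $\theta(\cF)=0$, then
\begin{equation}\label{eq:supinf}
\hB(Z,\cF)=\sup_{x\in Z}\ \inf_{\mu\in V(x)}h_\mu .
\end{equation}
\end{theorem}

By Proposition \ref{prop:profiles}, the supremum may equally be taken over the profiles $\Phi$ with $G_{V(\Phi)}(\cF)\subset Z$. The dynamics therefore enters only through the convex set $M(X,G)$ and the entropy functions on it.

\begin{remark}
The partition of $G$ into bricks of growing size is taken from \cite{Zha,RTZ}, and the counting of separated sets follows \cite{PS}. The use of $h_\mu(\eps)$ for saturated sets goes back at least to \cite{JLY}, and our smoothing of it is in the spirit of Downarowicz's entropy structures \cite{Dow}. Two steps differ from \cite{RTZ}. In place of moving along a chain of measures in $K$, we start from a point of $Z$ and raise its entropy brick by brick. In place of a mass distribution argument, we use Shannon's random coding to turn a cover of $Z$ into a cost sequence. The form of Theorem \ref{thm:C} resembles the point-to-set principle of Lutz and Lutz \cite{LL}, with $c$ in the role of the oracle.
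\end{remark}

\subsection{Applications to multifractal analysis}

For $\varphi\in C(X,\mathbb R)$ and $a\in\mathbb R$, let $X(\varphi,a,\cF)$ be the set of $x$ with $\int\varphi\,d\cE_{F_n}(x)\to a$. Let $\hat X(\varphi,\cF)$ be the set where these averages diverge. The next statement is \cite[Theorems 1.2 and 1.3]{RTZ} without the growth condition and without uniform separation.

\begin{corollary}\label{cor:multi}
Let $(X,G)$ have the almost specification property and let $\cF$ be any F{\o}lner sequence. Whenever the set concerned is non-empty,
\[
\hB(X(\varphi,a,\cF),\cF)=\sup\Big\{h_\mu\ \Big|\ \int\varphi\,d\mu=a\Big\},\qquad \hB(\hat X(\varphi,\cF),\cF)=h_{top}(X,G).
\]
\end{corollary}

Section 2 fixes notation. Section 3 studies entropy at a fixed scale. Sections 4 and 5 prove the upper and lower bounds in Theorem \ref{thm:C}. Section 6 deduces Theorems \ref{thm:A} and \ref{thm:C} and the corollary, and gives examples. Theorem \ref{thm:B} is proved in Section 7.

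\section{Preliminaries}

\subsection{Metrics on $X$ and $M(X)$}
Fix continuous functions $0\le\varphi_k\le1$ that separate measures, and put $\|m\|=\sum_{k\ge1}2^{-k}|\int\varphi_k\,dm|$ for a signed measure $m$. Then $D(\mu,\nu)=\|\mu-\nu\|\le 1$ is a convex metric for the weak$^*$ topology. Its open balls are denoted $\cB(\mu,\delta)$. As in \cite{RTZ}, we give $X$ the metric $\rho(x,y)=D(\delta_x,\delta_y)$. For finite $F\subset G$ put
\[
\rho_F(x,y)=\max_{g\in F}\rho(gx,gy),\qquad \bar\rho_F(x,y)=\frac1{|F|}\sum_{g\in F}\rho(gx,gy).
\]
Then $D(\cE_F(x),\cE_F(y))\le\bar\rho_F(x,y)\le\rho_F(x,y)$.

For a map $u$ from $G$ to a convex set, write $\av uF=\frac1{|F|}\sum_{g\in F}u(g)$. We identify a point $x$ with the map $g\mapsto\delta_{gx}$, so that $\av xF=\cE_F(x)$. For $u,v:G\to M(X)$ we write $u\sim v$ if $D(\av u{F_n},\av v{F_n})\to0$. The sets $V(u)$ and $V_c(u)$ are defined as for points, and depend only on the class of $u$ under $\sim$.

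\subsection{Amenable groups and tilings}
A non-empty finite set $T\subset G$ is \emph{$(Q,\delta)$-invariant} if $|\{g\in T\mid Qg\subset T\}|\ge(1-\delta)|T|$. A property holds for all \emph{sufficiently invariant} sets if it holds for all $(Q,\delta)$-invariant sets, for some finite $Q$ and some $\delta>0$. Equivalently, it holds eventually along every F{\o}lner sequence. Since $G$ is infinite, $|F_n|\to\infty$.

A \emph{tiling} is a partition of $G$ into right translates of finitely many finite sets. For a fixed tiling there is a finite $Q$ such that the tile containing $g$ lies in $Qg$. Hence, if $F$ is sufficiently invariant, the union of the tiles contained in $F$ and the union of the tiles meeting $F$ both have size as close to $|F|$ as we wish, in ratio.

We use the following theorem of Downarowicz, Huczek and Zhang \cite[Lemma 5.1]{DHZ}. \emph{Given pairs $(Q_k,\delta_k)$, there are tilings $\cT_k$ with $(Q_k,\delta_k)$-invariant tiles such that each tile of $\cT_{k+1}$ is a union of tiles of $\cT_k$.}

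\begin{lemma}\label{lem:bricks}
Given pairs $(Q_k,\delta_k)$, there is a partition $\cT$ of $G$ into finite sets, called bricks, each with a level $k(T)\in\mathbb N$, such that:
\begin{enumerate}
\item each level has finitely many bricks, and bricks of level $k$ are $(Q_k,\delta_k)$-invariant;
\item the family $\cT(n)=\{T\in\cT\mid T\subset F_n\}$ satisfies $|\bigcup\cT(n)|/|F_n|\to1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\cT_k$ as above. Choose $N_1<N_2<\cdots$ so that for $n\ge N_k$ the tiles of $\cT_k$ inside $F_n$ cover at least $(1-1/k)|F_n|$ points. Choose finite sets $\emptyset=E_0\subset E_1\subset\cdots$ exhausting $G$, where $E_k$ is a union of tiles of $\cT_{k+1}$ and contains $F_n$ for all $n<N_{k+1}$. Then $E_k\setminus E_{k-1}$ is a union of tiles of $\cT_k$, and we take these as the bricks of level $k$. If $N_k\le n<N_{k+1}$, then $F_n\subset E_k$. Every tile of $\cT_k$ inside $E_k$ is a union of bricks, which gives (2).
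\end{proof}

Finitely many bricks contribute only $o(|F_n|)$ points to $F_n$. Hence, for $u,v:G\to M(X)$,
\begin{equation}\label{eq:sim}
D(\av uT,\av vT)\to0\ \text{ as }k(T)\to\infty\qquad\Longrightarrow\qquad u\sim v.
\end{equation}

\subsection{Topological entropy of subsets}
Let $B_F(x,\eps)$ be the open $\eps$-ball for $\rho_F$. For $Z\subset X$, let $M(Z,\eps,N,s)$ be the infimum of $\sum_ie^{-s|F_{n_i}|}$ over countable covers of $Z$ by balls $B_{F_{n_i}}(x_i,\eps)$ with all $n_i\ge N$. Its increasing limit $M(Z,\eps,s)$ as $N\to\infty$ is countably subadditive in $Z$. Following \cite{ZC}, put
\[
\hB(Z,\eps,\cF)=\inf\{s>0\mid M(Z,\eps,s)=0\},\qquad \hB(Z,\cF)=\sup_{\eps>0}\hB(Z,\eps,\cF).
\]

\subsection{Specification}\label{sec:spec}
The system has the \emph{specification property} \cite{CL} if for each $\eps>0$ there is a finite set $Q\subset G$ with the following property. For all finite sets $T_1,\dots,T_l$ with $QT_i\cap T_j=\emptyset$ for $i\ne j$, and all points $x_j$, some $y$ satisfies $\rho_{T_j}(y,x_j)\le\eps$ for every $j$.

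\begin{definition}
The system has the \emph{almost specification property} if to each $\gamma>0$ one can assign a pair $(Q_\gamma,\delta_\gamma)$ so that the following holds. Call the $(Q_\gamma,\delta_\gamma)$-invariant sets \emph{$\gamma$-traceable}. If $T_1,\dots,T_l$ are pairwise disjoint, $T_j$ is $\gamma_j$-traceable and $x_j\in X$, then some $y$ satisfies $\bar\rho_{T_j}(y,x_j)\le\gamma_j$ for every $j$.
\end{definition}

By compactness the same then holds for countably many $T_j$. This is the property introduced in \cite{Zha}, with the mistakes measured by $\bar\rho$. It is shown there to follow from specification, and we recall the argument.

Let $Q_k\ni e$ be a symmetric specification set for $\eps=2^{-k}$. To $\gamma$ assign $(Q_k,\gamma/2)$, where $k=k(\gamma)\ge1$ satisfies $2^{1-k}\le\gamma/2$. Put $k_j=k(\gamma_j)$ and $T_j^\circ=\{g\in T_j\mid Q_{k_j}g\subset T_j\}$. Starting from any $y_0$, choose $y_k$ to trace, with precision $2^{-k}$, the point $y_{k-1}$ on $\bigcup_{k_j<k}T_j^\circ$ and the point $x_j$ on $T_j^\circ$ for each $j$ with $k_j=k$. This is possible because $Q_kT_j^\circ\subset T_j$ for those $j$ and $Q_k$ is symmetric. The last point $y$ satisfies $\rho_{T_j^\circ}(y,x_j)\le2^{1-k_j}$, and so $\bar\rho_{T_j}(y,x_j)\le\gamma_j$.

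\subsection{Metric entropy and separated sets}
For a finite Borel partition $\alpha$ put $\alpha_F=\bigvee_{g\in F}g^{-1}\alpha$. We use the following standard facts \cite{KL,DFR}. The function $\mu\mapsto h_\mu(\alpha,G)$ is affine and equals $\inf_FH_\mu(\alpha_F)/|F|$. Hence it is upper semi-continuous at each $\mu$ for which the atoms of $\alpha$ have null boundaries. Also, $h_\mu(\eps)$ increases to $h_\mu$ as $\eps$ decreases to $0$.

For $C\subset M(X)$ let $X_{F,C}=\{x\mid\cE_F(x)\in C\}$. Let $N(C;F,\eps)$ be the largest size of a subset of $X_{F,C}$ whose points are at mutual $\rho_F$-distance greater than $\eps$.

\section{Entropy at a fixed scale and uniform separation}

We first replace $h_\mu(\eps)$ by an equivalent function that is affine and upper semi-continuous. For each $\eps>0$ fix points $z_1,\dots,z_p$ whose open $\eps/4$-balls cover $X$. For $r\in[\eps/4,\eps/2]$ put
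\[
a_r(x)=\min\{i\mid\rho(x,z_i)<r\}.
\]
The level sets of $a_r$ form a partition $\alpha_r$ of diameter at most $\eps$. For a given $\mu$, its atoms have $\mu$-null boundaries for all but countably many $r$. Let $\EE_r$ denote the average over $r\in[\eps/4,\eps/2]$, and define
\[
\hh_\eps(\mu)=\EE_r\,h_\mu(\alpha_r,G)\in[0,\log p].
\]

\begin{lemma}\label{lem:fano}
For all $\eps,\eta>0$ there is $\sigma_0>0$ with the following property. If $(\xi_l,\zeta_l)$ are at most $n$ pairs of $X$-valued random variables and $\sum_l\EE\rho(\xi_l,\zeta_l)\le\sigma_0 n$, then
\[
\sum_l\EE_r\,H\big(a_r(\xi_l)\,\big|\,a_r(\zeta_l)\big)\le\eta n .
\]
\end{lemma}

\begin{proof}
If $a_r(x)\ne a_r(y)$, then $r$ lies between $\rho(x,z_i)$ and $\rho(y,z_i)$ for some $i$. The proportion of such $r$ is at most $4p\rho(x,y)/\eps$. So $q_{l,r}=\PP(a_r(\xi_l)\ne a_r(\zeta_l))$ satisfies $\frac1n\sum_l\EE_rq_{l,r}\le4p\sigma_0/\eps$. By Fano's inequality the conditional entropy is at most $\chi(q_{l,r})$, where
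\[
\chi(q)=-q\log q-(1-q)\log(1-q)+q\log p .
\]
This function is concave and continuous, with $\chi(0)=0$. Jensen's inequality gives the claim for small $\sigma_0$.
\end{proof}

\begin{lemma}\label{lem:smooth}
\begin{enumerate}
\item The function $\hh_\eps$ is affine and upper semi-continuous. If $P$ is a Borel probability measure on $M(X,G)$ with barycenter $\mu$, then $\int\hh_\eps\,dP=\hh_\eps(\mu)$.
\item We have $h_\mu(\eps)\le\hh_\eps(\mu)\le h_\mu$. For all $\eps,\eta>0$ there is $\eps'>0$ such that $\hh_\eps(\mu)\le h_\mu(\eps')+\eta$ for all $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Affinity is clear. If $\mu_j\to\mu$, then $\limsup_jh_{\mu_j}(\alpha_r,G)\le h_\mu(\alpha_r,G)$ for almost every $r$, and Fatou's lemma gives upper semi-continuity. The barycentric formula holds for every affine upper semi-continuous function on a compact convex set \cite[Section 10]{Phe}.

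(2) The first two inequalities are clear. Let $\eps'$ be the number $\sigma_0$ of Lemma \ref{lem:fano}, and let $\beta$ be a finite partition of diameter at most $\eps'$. Let $\xi$ have law $\mu$, and let $\zeta$ be a preassigned point of the atom of $\beta$ containing $\xi$. Then
\[
h_\mu(\alpha_r,G)\le h_\mu(\beta,G)+H_\mu(\alpha_r|\beta)\le h_\mu(\beta,G)+H(a_r(\xi)|a_r(\zeta)).
\]
Average over $r$ and take the infimum over $\beta$.
\end{proof}

The next lemma is Misiurewicz's argument for the variational principle.

\begin{lemma}\label{lem:upcount}
Let $\{F_n\}$ be a F{\o}lner sequence, $\mu\in M(X,G)$ and $a>\hh_\eps(\mu)$. There is $\delta>0$ such that $N(\cB(\mu,\delta);F_n,\eps)\le e^{a|F_n|}$ for all large $n$.
\end{lemma}

\begin{proof}
Choose $r$ so that $\alpha=\alpha_r$ has $\mu$-null boundaries and $h_\mu(\alpha,G)<a$. If the lemma fails, there are $n_j\to\infty$ and $\eps$-separated sets $E_j\subset X_{F,\cB(\mu,1/j)}$, where $F=F_{n_j}$, with $|E_j|>e^{a|F|}$. Let $\lambda_j$ be uniform on $E_j$, and put $\mu_j=\frac1{|F|}\sum_{g\in F}g\lambda_j$. By convexity, $\mu_j\to\mu$.

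Fix a finite $B\subset G$. All but $o(|F|)$ elements of $F$ lie in exactly $|B|$ of the sets $Bg$, $g\in F$. Shearer's inequality \cite{DFR} and concavity give
\[
a|F|<H_{\lambda_j}(\alpha_F)\le\frac1{|B|}\sum_{g\in F}H_{g\lambda_j}(\alpha_B)+o(|F|)\le\frac{|F|}{|B|}H_{\mu_j}(\alpha_B)+o(|F|).
\]
Hence $a\le H_\mu(\alpha_B)/|B|$ for every $B$, a contradiction.
\end{proof}

In the reverse estimate, the point is that $\sigma$ does not depend on $\mu$.

\begin{lemma}\label{lem:lowcount}
Assume almost specification. For all $\eps,\eta>0$ there is $\sigma>0$ with the following property. Let $\mu\in M(X,G)$ and $\delta>0$. For every sufficiently invariant $T$ there is a non-empty finite set $\Gamma\subset X_{T,\cB(\mu,\delta)}$, whose points are at mutual $\bar\rho_T$-distance greater than $\sigma$, with
\[
\log|\Gamma|\ge|T|(\hh_\eps(\mu)-\eta).
\]
\end{lemma}

\begin{proof}
Let $3\sigma$ be the constant of Lemma \ref{lem:fano} for $\eps$ and $\eta/2$. Take $0<\gamma<\min\{\sigma,\delta/5\}$ with $\gamma\log p\le\eta/2$.

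Cut the set of ergodic measures into finitely many Borel pieces of diameter at most $\gamma$. In each piece charged by the ergodic decomposition of $\mu$, pick a measure $\nu_i$ at which $\hh_\eps$ is at least its average over the piece. By Lemma \ref{lem:smooth}(1), the weights $\lambda_i$ of the pieces satisfy
\[
D\Big(\mu,\sum_i\lambda_i\nu_i\Big)\le\gamma,\qquad\sum_i\lambda_i\hh_\eps(\nu_i)\ge\hh_\eps(\mu).
\]
By the mean ergodic theorem we can fix a tiling whose tiles $S$ are $\gamma$-traceable and satisfy $\int D(\cE_S(x),\nu_i)\,d\nu_i(x)\le\gamma^2$ for all $i$.

If $T$ is sufficiently invariant, the tiles $S_1,\dots,S_l$ contained in $T$ almost fill $T$, and each is small compared with $T$. So we can choose indices $i(j)$ such that the numbers $\lambda_i'=\sum_{i(j)=i}|S_j|/|T|$ satisfy $\sum_i|\lambda_i-\lambda_i'|\le\gamma$. In particular the $S_j$ cover at least $(1-\gamma)|T|$ points.

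Let $\Gamma$ be a maximal subset of $X_{T,\cB(\mu,\delta)}$ with mutual $\bar\rho_T$-distances greater than $\sigma$. Let $x_1,\dots,x_l$ be independent random points, $x_j$ having law $\nu_{i(j)}$. By Markov's inequality, with probability at least $1-\gamma$,
\begin{equation}\label{eq:good}
\sum_j\frac{|S_j|}{|T|}D(\cE_{S_j}(x_j),\nu_{i(j)})\le\gamma .
\end{equation}
When \eqref{eq:good} holds, take $y$ with $\bar\rho_{S_j}(y,x_j)\le\gamma$ for all $j$. Then $D(\cE_T(y),\mu)\le5\gamma<\delta$. Hence $\Gamma\ne\emptyset$, and some $z\in\Gamma$ has $\bar\rho_T(y,z)\le\sigma$. For this $z$,
\[
d(z):=\frac1{|T|}\sum_j\sum_{g\in S_j}\rho(gx_j,gz)\le\sigma+\gamma .
\]
Order $\Gamma$ and let $\pi$ be the first minimizer of $d$ on $\Gamma$. This is a Borel function of $(x_j)$. Since $d\le1$ always, $\EE\, d(\pi)\le\sigma+2\gamma\le3\sigma$. By independence, for each $r$,
\[
\sum_j|S_j|\,h_{\nu_{i(j)}}(\alpha_r,G)\le H\big((a_r(gx_j))_{j\le l,\,g\in S_j}\big)\le\log|\Gamma|+\sum_j\sum_{g\in S_j}H\big(a_r(gx_j)\,\big|\,a_r(g\pi)\big).
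\]
Averaging over $r$ and using Lemma \ref{lem:fano}, we get $\sum_i\lambda_i'\hh_\eps(\nu_i)\le\frac{\log|\Gamma|}{|T|}+\eta/2$. The left side is at least $\hh_\eps(\mu)-\gamma\log p$.
\end{proof}

The \emph{uniform separation property} \cite{PS,RTZ} is the following condition along a tempered F{\o}lner sequence $\{K_n\}$. For each $\eta>0$ there are $\eps^*,\delta^*>0$ such that, for every ergodic $\mu$, every neighborhood $C$ of $\mu$ and all large $n$, the set $X_{K_n,C}$ contains at least $e^{|K_n|(h_\mu-\eta)}$ points, any two of which satisfy $\rho(gx,gy)>\eps^*$ for at least $\delta^*|K_n|$ elements $g\in K_n$. For a single map, the next lemma is in \cite{SZ}.

\begin{lemma}\label{lem:US}
Under uniform separation, $h_\mu$ is bounded and $h_\mu(\eps)\to h_\mu$ uniformly on $M(X,G)$.
\end{lemma}

\begin{proof}
Given $\eta$, Lemma \ref{lem:upcount} shows that every ergodic $\nu$ satisfies $\hh_\eps(\nu)\le h_\nu\le\hh_{\eps^*}(\nu)+\eta$ for all $\eps$. Integrate over the ergodic decomposition of $\mu$ and let $\eps\to0$. This gives $h_\mu\le\hh_{\eps^*}(\mu)+\eta$ for every invariant $\mu$. Now apply Lemma \ref{lem:smooth}(2).
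\end{proof}

\section{Upper bound for $\hB(Z,\cF)$}

For non-empty $Z\subset X$ and $\psi:M(X,G)\to[0,\infty]$ define
\[
\cH(Z,\psi)=\inf_c\ \sup_{x\in Z}\ \inf_{(\mu,t)\in V_c(x)}(\psi(\mu)+t),
\]
where $c$ ranges over cost sequences.

\begin{proposition}\label{prop:upper}
In any dynamical system, $\hB(Z,2\eps,\cF)\le\cH(Z,\hh_\eps)$ for every non-empty $Z\subset X$.
\end{proposition}

\begin{proof}
Let $s>\cH(Z,\hh_\eps)$. Choose $c$ so that for each $x\in Z$ some $(\mu,t)\in V_c(x)$ has $\hh_\eps(\mu)+t<s$. Consider the countably many pairs $(C,a)$, with $C$ in a fixed countable base of $M(X)$ and $a\in\mathbb Q$, such that $N(C;F_n,\eps)\le e^{a|F_n|}$ for all large $n$. For such a pair put
\[
Z_{C,a}=\{x\mid \cE_{F_n}(x)\in C\text{ and }c_n<s-a\text{ for infinitely many }n\}.
\]
These sets cover $Z$. Indeed, given $x$ and $(\mu,t)$ as above, take a rational $a$ with $\hh_\eps(\mu)<a<s-t$, and use Lemma \ref{lem:upcount} to find $C\ni\mu$.

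The set $X_{F_n,C}$ is covered by $N(C;F_n,\eps)$ balls $B_{F_n}(\cdot,2\eps)$. So for large $N$,
\[
M(Z_{C,a},2\eps,N,s)\le\sum_{n\ge N,\ c_n<s-a}e^{(a-s)|F_n|}\le\sum_{n\ge N}e^{-c_n|F_n|},
\]
which tends to $0$. By countable subadditivity, $M(Z,2\eps,s)=0$.
\end{proof}

\section{Lower bound for $\hB(Z,\cF)$}

In this section $(X,G)$ has the almost specification property.

\begin{theorem}\label{thm:lower}
Let $Z\neq\emptyset$ be such that $x\in Z$, $y\in X$ and $y\sim x$ imply $y\in Z$. Then $\hB(Z,\cF)\ge\cH(Z,\hh_\eps)$ for every $\eps>0$.
\end{theorem}

Every saturated set has the stated property. Fix $\eps,\eta>0$, write $\hh=\hh_\eps$, and let $\sigma$ be given by Lemma \ref{lem:lowcount}.

\subsection{Bricks and labels}
Choose $\nu_1,\nu_2,\ldots\in M(X,G)$ so that the pairs $(\nu_i,\hh(\nu_i))$ are dense in the graph of $\hh$. By Lemmas \ref{lem:bricks} and \ref{lem:lowcount} there is a partition $\cT$ into bricks such that each brick $T$ of level $k$ has the following properties.
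\begin{enumerate}
\item[(B1)] $|T|\ge k$, and $D(\cE_T(x),M(X,G))\le1/k$ for all $x\in X$.
\item[(B2)] $T$ is $\min\{\sigma/4,1/k\}$-traceable.
\item[(B3)] For each $i\le k$ there is a non-empty finite set $\Gamma_{T,i}\subset X_{T,\cB(\nu_i,1/k)}$, with mutual $\bar\rho_T$-distances greater than $\sigma$, such that $\log|\Gamma_{T,i}|\ge|T|(\hh(\nu_i)-\eta)$.
\end{enumerate}
Here (B1) holds for sufficiently invariant sets because limits of empirical measures along F{\o}lner sequences are invariant.

A \emph{labelling} of a family of bricks assigns to each member $T$ an integer $\tau(T)\in\{1,\dots,k(T)\}$. A labelling $\tau$ of $\cT$ defines a profile $\Psi^\tau$, equal to $\nu_{\tau(T)}$ on $T$. Given any points $z_T\in\Gamma_{T,\tau(T)}$, property (B2) gives $y$ with $\bar\rho_T(y,z_T)\le\min\{\sigma/4,1/k(T)\}$ for all $T$. By (B3) and \eqref{eq:sim}, this point satisfies
\begin{equation}\label{eq:trace}
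y\sim\Psi^\tau\qquad\text{and}\qquad\bar\rho_T(y,z_T)\le\sigma/4\quad\text{for all }T\in\cT .
\end{equation}

\subsection{Choice of the labels}
The measures seen by a point on individual bricks may have very little entropy, even when all its limit measures have a lot. The next lemma repairs this without changing the asymptotic statistics. It takes the place of connectedness.

\begin{lemma}\label{lem:boost}
Let $u$ be a point of $X$ or a profile, and let $c$ be a cost sequence. There is a labelling $\tau$ of $\cT$ with $\Psi^\tau\sim u$ and
\[
\liminf_{n\to\infty}\big(\hh(\av{\Psi^\tau}{F_n})+c_n\big)\ge a:=\inf_{(\mu,t)\in V_c(u)}(\hh(\mu)+t).
\]
\end{lemma}

\begin{proof}
For each brick $T$ let $\Phi_T$ be an invariant measure nearest to $\av uT$, and let $\Phi$ be the profile equal to $\Phi_T$ on $T$. By (B1) and \eqref{eq:sim}, $\Phi\sim u$. For $j\ge1$ and $\mu\in M(X,G)$ put
\[
f_j(\mu)=\sup_{\nu\in M(X,G)}\big(\hh(\nu)-jD(\mu,\nu)\big).
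\]
These functions are continuous, and $f_j\ge f_{j+1}\ge\hh$. We claim that for each $j$,
\begin{equation}\label{eq:fj}
\liminf_{n\to\infty}\big(\av{f_j\circ\Phi}{F_n}+c_n\big)\ge a .
\end{equation}
Pass to a subsequence that realizes the lower limit, along which $c_n\to t\in[0,\infty]$ and the measures $\frac1{|F_n|}\sum_{g\in F_n}\delta_{\Phi(g)}$ on $M(X,G)$ converge to some $P$. The barycenter $\mu$ of $P$ is the limit of $\av\Phi{F_n}$, so $(\mu,t)\in V_c(u)$. By Lemma \ref{lem:smooth}(1), the lower limit equals
\[
\int f_j\,dP+t\ge\int\hh\,dP+t=\hh(\mu)+t\ge a .
\]
This proves \eqref{eq:fj}. Choose $N_1<N_2<\cdots$ such that
\begin{equation}\label{eq:Nj}
\av{f_j\circ\Phi}{F_n}+c_n\ge\min\{a,j\}-1/j\qquad\text{for }n\ge N_j .
\end{equation}

For fixed $j$, the open sets $\{\mu\mid \hh(\nu_i)-jD(\mu,\nu_i)>f_j(\mu)-1/j\}$, $i\ge1$, cover $M(X,G)$, by the choice of the $\nu_i$. By compactness the first $m_j$ of them suffice, for some $m_j$.

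For a brick $T$, let $j(T)$ be the largest $j\le k(T)$ such that $m_j\le k(T)$ and $T\cap F_n=\emptyset$ for all $n<N_j$. It is defined for all but finitely many bricks, and $j(T)\to\infty$ as $k(T)\to\infty$. Label the exceptional bricks $1$. For the others choose $\tau(T)\le m_{j(T)}$ with
\begin{equation}\label{eq:label}
\hh(\nu_{\tau(T)})-j(T)D(\Phi_T,\nu_{\tau(T)})>f_{j(T)}(\Phi_T)-1/j(T).
\end{equation}
Since $f_j\ge0$, we get $D(\Phi_T,\nu_{\tau(T)})\le(1+\sup\hh)/j(T)$. So $\Psi^\tau\sim\Phi\sim u$ by \eqref{eq:sim}.

Let $N_j\le n<N_{j+1}$. Every non-exceptional brick meeting $F_n$ has $j(T)\le j$, so \eqref{eq:label} gives $\hh(\nu_{\tau(T)})\ge f_j(\Phi_T)-1/j(T)$. The function $1/j(T)$ tends to $0$ at infinity in $G$, so its average over $F_n$ tends to $0$. As $\hh$ is affine and the $f_j$ are uniformly bounded,
\[
\hh(\av{\Psi^\tau}{F_n})\ge\av{f_j\circ\Phi}{F_n}-o(1).
\]
Together with \eqref{eq:Nj}, this proves the lemma.
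\end{proof}

Lemma \ref{lem:boost} and \eqref{eq:trace} have the following consequence.

\begin{proposition}\label{prop:profiles}
For each $x\in X$ there is a profile $\Phi\sim x$, and for each profile $\Phi$ there is a point $x\sim\Phi$.
\end{proposition}

\subsection{From a cover to a cost sequence}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $s>\hB(Z,\sigma/4,\cF)$. It suffices to show $\cH(Z,\hh)\le s+\eta$, since $\eta$ is arbitrary.

For each $N$ take a cover of $Z$ by balls of radius $\sigma/4$ with indices at least $N$ and total weight at most $2^{-N}$. Pooling these covers gives finite sets $\Omega_n\subset X$ such that
\[
\sum_n|\Omega_n|e^{-s|F_n|}<\infty
\]
and each $y\in Z$ lies in $\bigcup_{z\in\Omega_n}B_{F_n}(z,\sigma/4)$ for infinitely many $n$.

\emph{Step 1: a random codebook.} For each brick $T$ and each $i\le k(T)$ choose $\omega_{T,i}\in\Gamma_{T,i}$ uniformly at random, all choices being independent. The number of labellings of $\cT(n)$ is $L_n=\prod_{T\in\cT(n)}k(T)$, and $\log L_n=o(|F_n|)$ by (B1). For a labelling $\tau$ of $\cT(n)$ put
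\[
b(\tau)=\prod_{T\in\cT(n)}|\Gamma_{T,\tau(T)}| .
\]
Say that $\tau$ is \emph{caught at time $n$} if some $z\in\Omega_n$ satisfies $\bar\rho_T(z,\omega_{T,\tau(T)})\le\sigma/2$ for all $T\in\cT(n)$.

By (B3), at most one point of $\Gamma_{T,i}$ is within $\bar\rho_T$-distance $\sigma/2$ of a given $z$. So $\tau$ is caught with probability at most $|\Omega_n|/b(\tau)$. Let $W_n$ be the sum of $b(\tau)$ over all labellings caught at time $n$. Then $\EE W_n\le L_n|\Omega_n|$, and we may fix a realization $\omega$ with
\[
\sum_n W_nL_n^{-1}e^{-s|F_n|}<\infty .
\]

\emph{Step 2: the cost sequence.} Define $c_n\ge0$ by
\[
e^{-c_n|F_n|}=\min\big\{1,\ 2^{-n}+W_nL_n^{-1}e^{-s|F_n|}\big\}.
\]
This is a cost sequence, and for large $n$ the minimum is the second term. If $n$ is large and $\tau$ is caught at time $n$, then $b(\tau)\le W_n$, and therefore
\begin{equation}\label{eq:caught}
\frac{\log b(\tau)}{|F_n|}+c_n\le s+\frac{\log L_n}{|F_n|}=s+o(1).
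\end{equation}

\emph{Step 3: testing a point.} Let $x\in Z$. Apply Lemma \ref{lem:boost} to $x$ and $c$ to get a labelling $\tau$ of $\cT$. Let $y$ be given by \eqref{eq:trace} with $z_T=\omega_{T,\tau(T)}$. Then $y\sim x$, so $y\in Z$. For infinitely many $n$ there is thus $z\in\Omega_n$ with $\rho_{F_n}(y,z)<\sigma/4$. For these $n$, the restriction $\tau_n$ of $\tau$ to $\cT(n)$ is caught. By (B3), Lemma \ref{lem:bricks}(2) and the affinity of $\hh$,
\[
\frac{\log b(\tau_n)}{|F_n|}\ge\hh(\av{\Psi^\tau}{F_n})-\eta-o(1).
\]
Now Lemma \ref{lem:boost} and \eqref{eq:caught} give
\[
\inf_{(\mu,t)\in V_c(x)}(\hh(\mu)+t)\le\liminf_{n\to\infty}\big(\hh(\av{\Psi^\tau}{F_n})+c_n\big)\le s+\eta .
\]
The sequence $c$ does not depend on $x$, so $\cH(Z,\hh)\le s+\eta$.
\end{proof}

\section{Proof of Theorem \ref{thm:A}, Theorem \ref{thm:C} and Corollary \ref{cor:multi}}

\begin{lemma}\label{lem:compare}
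For every non-empty $Z$ and every $\psi\ge0$,
\[
\sup_{x\in Z}\inf_{V(x)}\psi\le\cH(Z,\psi)\le\min\Big\{\theta(\cF)+\sup_{x\in Z}\inf_{V(x)}\psi,\ \ \sup_{x\in Z}\sup_{V(x)}\psi\Big\}.
\]
\end{lemma}

\begin{proof}
The first inequality holds because costs are non-negative. If $I\subset\mathbb N$ and $\sum_{m\in I}e^{-t|F_m|}<\infty$, then setting $c_m=t$ on $I$ and $c_m=m$ off $I$ defines a cost sequence.

If $t>\theta(\cF)$, we can take $I$ to be a net. Choose $m(n)\in I$ with $|F_n\triangle F_{m(n)}|/|F_n|\to0$. Then $m(n)\to\infty$ and $D(\cE_{F_n}(x),\cE_{F_{m(n)}}(x))\to0$. So $(\mu,t)\in V_c(x)$ for every $\mu\in V(x)$, which gives the first upper bound.

For arbitrary $t>0$ we can take $I$ to be a sparse infinite set. Then $(\mu,t)\in V_c(x)$ for some $\mu\in V(x)$, which gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Proposition \ref{prop:upper} and Theorem \ref{thm:lower} give
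\begin{equation}\label{eq:main}
\hB(Z,\cF)=\sup_{\eps>0}\cH(Z,\hh_\eps).
\end{equation}
By Lemma \ref{lem:smooth}(2) we may replace $\hh_\eps(\mu)$ by $h_\mu(\eps)$, and the supremum is then a monotone limit. The remaining assertions follow from Lemmas \ref{lem:US} and \ref{lem:compare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Part (2) follows from Theorem \ref{thm:C} and Lemma \ref{lem:compare}, and part (3) from Lemma \ref{lem:US}. The equivalence in (1) follows from Proposition \ref{prop:profiles}.

Let $K$ be connected. As in \cite{PS,RTZ}, choose $\mu_k\in K$ with limit set $K$ and $D(\mu_k,\mu_{k+1})\to0$. Choose recursively $N_1<N_2<\cdots$ and finite sets $\emptyset=E_0\subset E_1\subset\cdots$ exhausting $G$, so that $|E_{k-1}|\le|F_n|/k$ for $n\ge N_{k+1}$ and $F_n\subset E_k$ for $n<N_{k+1}$. Put $\Phi=\mu_k$ on $E_k\setminus E_{k-1}$. For $k\ge2$ and $N_k\le n<N_{k+1}$,
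\[
D(\av\Phi{F_n},\mu_k)\le D(\mu_{k-1},\mu_k)+1/(k-1).
\]
Hence $V(\Phi)=K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:multi}]
Both sets are saturated. The upper bounds follow from Theorem \ref{thm:C}, Lemma \ref{lem:compare} and the variational principle $h_{top}(X,G)=\sup_\mu h_\mu$.

If $\int\varphi\,d\mu=a$, then $G_{\{\mu\}}(\cF)\subset X(\varphi,a,\cF)$, and $\underline h(\{\mu\})=h_\mu$. Theorem \ref{thm:A} gives the first lower bound.

If $\hat X(\varphi,\cF)\ne\emptyset$, there are invariant $\mu_1,\mu_2$ with $\int\varphi\,d\mu_1\ne\int\varphi\,d\mu_2$. For $\nu\in M(X,G)$ and $0<\lambda<1$, let $K$ be the segment joining $\lambda\mu_1+(1-\lambda)\nu$ to $\lambda\mu_2+(1-\lambda)\nu$. Then $G_K(\cF)\subset\hat X(\varphi,\cF)$. By Lemma \ref{lem:smooth}, $\underline h(K)=\sup_\eps\inf_K\hh_\eps\ge(1-\lambda)h_\nu$. Apply Theorem \ref{thm:A}, let $\lambda\to0$ and take the supremum over $\nu$.
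\end{proof}

For increasing sequences of geometric or faster growth, the criterion in Theorem \ref{thm:A}(1) becomes explicit.

\begin{proposition}\label{prop:nested}
Assume almost specification, $F_n\subset F_{n+1}$ and $|F_n|/|F_{n+1}|\to r<1$. Then $G_K(\cF)\ne\emptyset$ if and only if for all $\mu,\nu\in K$ and $\delta>0$ there are $\mu=\mu_0,\mu_1,\dots,\mu_l=\nu$ in $K$ such that each $\mu_{i+1}$ is within $\delta$ of the set $r\mu_i+(1-r)M(X,G)$.
\end{proposition}

\begin{proof}
For a profile $\Phi$ and large $n$, let $\beta_n$ be its average over $F_{n+1}\setminus F_n$. Then
\[
D\big(\av\Phi{F_{n+1}},\ r\av\Phi{F_n}+(1-r)\beta_n\big)\to0 .
\]
Suppose $V(\Phi)=K$. Take a late stretch of the sequence $\av\Phi{F_n}$ that starts near $\mu$ and ends near $\nu$. Replacing its terms by nearby points of $K$ gives the required chain.

Conversely, concatenating chains with $\delta\to0$ gives $\mu_n\in K$ with limit set $K$, and $\beta_n\in M(X,G)$, such that $D(\mu_{n+1},r\mu_n+(1-r)\beta_n)\to0$. Put $\Phi=\beta_n$ on $F_{n+1}\setminus F_n$, and define it arbitrarily elsewhere. The errors $e_n=D(\av\Phi{F_n},\mu_n)$ satisfy $e_{n+1}\le re_n+o(1)$, so $e_n\to0$.
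\end{proof}

When $r=0$, every non-empty compact $K$ occurs. For $G=\mathbb Z$ and $F_n=[0,2^n)$, a pair $\{\mu,\nu\}$ occurs exactly when $\mu/2\le\nu\le2\mu$.

\begin{example}
The analogue of \eqref{eq:RTZ} for disconnected limit sets of a single ergodic average is false. Let $X=\{0,1\}^{\mathbb Z}$ and $F_n=[0,2^n)$. Let $Z$ be the set of points whose frequency of the symbol $1$ in $F_n$ has limit set $\{1/3,2/3\}$. The level sets for $1/3$ and $2/3$ both have entropy $H=\log3-\frac23\log2$, but $\hB(Z,\cF)=H/2$.

We use \eqref{eq:supinf}. For $x\in Z$ the frequency jumps from nearly $1/3$ to nearly $2/3$ infinitely often. At such a step the frequency on $F_{n+1}\setminus F_n$ is nearly $1$. So $V(x)$ contains a measure $\frac12\mu+\frac12\delta_{\mathbf 1}$ with $\mu([1])=1/3$, whose entropy is at most $H/2$.

Conversely, take a profile that is constant on the blocks $F_{n+1}\setminus F_n$. For $j=1,2,\dots$ in turn, let it equal the Bernoulli measure of frequency $1/3$ on $j$ blocks, $\delta_{\mathbf 1}$ on one block, the Bernoulli measure of frequency $2/3$ on $j$ blocks, and $\delta_{\mathbf 0}$ on one block. Any point equivalent to this profile lies in $Z$, and all its limit measures have entropy at least $H/2$.
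\end{example}

\begin{example}
Let the $F_n$ be pairwise disjoint. Then the nets are the cofinite sets, and $\theta(\cF)$ is the abscissa of convergence of $\sum_ne^{-t|F_n|}$. Disjoint intervals in $\mathbb Z$ realize every value in $[0,\infty]$. Under almost specification and uniform separation, every non-empty compact $K$ satisfies
\[
\hB(G_K(\cF),\cF)=\min\Big\{\inf_{\mu\in K}h_\mu+\theta(\cF),\ \sup_{\mu\in K}h_\mu\Big\}.
\]
Only the lower bound needs proof. Any cost sequence has $\limsup c_n\ge\theta(\cF)$. So there is an infinite set $J\subset\mathbb N$ with infinite complement such that $\liminf_{n\in J}c_n\ge\theta(\cF)$. Fix $\mu^*\in K$. Let $\Phi=\mu_n$ on $F_n$, where $(\mu_n)_{n\in J}$ has limit set $K$ and $\mu_n=\mu^*$ for $n\notin J$. Then $V(\Phi)=K$, and each $(\mu,t)\in V_c(\Phi)$ has $\mu=\mu^*$ or $t\ge\theta(\cF)$. Proposition \ref{prop:profiles} and Theorem \ref{thm:C} give the bound.
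\end{example}

\section{Proof of Theorem \ref{thm:B}}

Given a cost sequence, we shall lower the entropy of a constant profile on carefully chosen parts of $G$. The loss must be large on some of the sets $F_n$, but must never exceed the cost $c_n$ by much.

\begin{lemma}\label{lem:packing}
Let $0<t_1<\theta(\cF)$. There is $\eps\in(0,1)$ such that for infinitely many $L$ there is a set $J_L\subset\{n\mid|F_n|=L\}$ with $|J_L|\ge e^{t_1L}$ and $|F_n\triangle F_m|>\eps L$ for all distinct $n,m\in J_L$.
\end{lemma}

\begin{proof}
Each set $\{n\mid|F_n|=L\}$ is finite. If the lemma fails, there are $\eps_L\to0$ such that a maximal subset $I_L$ of it with mutual distances $|F_n\triangle F_m|>\eps_LL$ has fewer than $e^{t_1L}$ elements, for all large $L$. Then $I=\bigcup_LI_L$ is a net, and $\sum_{m\in I}e^{-t|F_m|}<\infty$ for every $t>t_1$. This contradicts $t_1<\theta(\cF)$.
\end{proof}

\begin{remark}\label{rem:tempered}
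An increasing sequence contains at most one set of each size, so it has $\theta(\cF)=0$. Now let $\cF$ be tempered, that is, $|\bigcup_{k<n}F_k^{-1}F_n|\le C|F_n|$. Then all the $F_n$ of size $L$ lie in one set of size at most $(C+1)L$. Fix a tiling whose tiles have size at least $R$. For large $L$, distinct members of a family $J_L$ as above contain different collections of tiles, so $|J_L|\le2^{(C+1)L/R}$. Since $R$ is arbitrary, $\theta(\cF)=0$.
\end{remark}

The next lemma plays the role that the passage to a spread subfamily plays in work on the sunflower problem \cite{ALWZ}. For a function $q$ and a set $B$ write $q(B)=\sum_{i\in B}q(i)$.

\begin{lemma}\label{lem:chain}
Let $\mathcal A$ be a non-empty family of subsets of a finite set $\Sigma$, each with at most $\ell$ elements, where $\ell>0$. Let $B_m\subset\Sigma$ and $\lambda_m\ge0$ be given, with $\sum_me^{-\lambda_m}<1/2$. Then there are $A\in\mathcal A$ and $q:\Sigma\to[0,\infty)$, vanishing off $A$, such that
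\[
q(A)\ge\log|\mathcal A|-2\ell\qquad\text{and}\qquad q(B_m)\le\lambda_m+|B_m|\log2\quad\text{for all }m .
\]
\end{lemma}

\begin{proof}
Write $\Sigma=\{1,\dots,M\}$ and choose $A\in\mathcal A$ uniformly at random. Let $\xi_i$ be the indicator of the event $i\in A$, and put $p_i=\PP(\xi_i=1\mid\xi_1,\dots,\xi_{i-1})$. Set $q(i)=\log(1/p_i)$ for $i\in A$, and $q(i)=0$ otherwise. By the chain rule for probabilities,
\[
\log|\mathcal A|=q(A)+Y,\qquad Y=\sum_{i\notin A}\log\frac1{1-p_i}\ge0 .
\]
Since $(1-p)\log\frac1{1-p}\le p$, we have $\EE Y\le\sum_i\EE p_i=\EE|A|\le\ell$. So $Y\le2\ell$ with probability at least $1/2$.

Also $\EE(e^{q(i)}\mid\xi_1,\dots,\xi_{i-1})\le2$, and hence $\EE e^{q(B_m)}\le2^{|B_m|}$. By Markov's inequality, the condition on $B_m$ fails with probability at most $e^{-\lambda_m}$. Thus all the conditions hold together with positive probability.
\end{proof}

\begin{lemma}\label{lem:bump}
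Let $0<t<\theta(\cF)$. There is $\Lambda\ge t$ with the following property. For every cost sequence $c$, every $\eta>0$ and every finite $E\subset G$, there is a finitely supported $f:G\to[0,\Lambda]$, vanishing on $E$, such that
\[
\av f{F_m}\le c_m+\eta\quad\text{for all }m,\qquad\text{and}\qquad\max_m\av f{F_m}\ge t .
\]
\end{lemma}

\begin{proof}
Fix $t<t_1<\theta(\cF)$, take $\eps$ from Lemma \ref{lem:packing}, and put $\Lambda=4t/\eps$.

Given $c,\eta$ and $E$, choose $R$ with $2/R\le\min\{\eta,t_1-t\}$, and a tiling whose tiles have size at least $R$. Let $B_m$ be the set of tiles meeting $F_m$. Choose $m_0$ so that $|B_m|\le2|F_m|/R$ for $m\ge m_0$ and $\sum_{m\ge m_0}e^{-c_m|F_m|}<1/2$. Enlarge $E$ to contain $F_m$ for all $m<m_0$.

Let $\mathcal Q$ be the convex set of finitely supported non-negative functions $q$ on the set of tiles such that
\[
q(B_m)\le(c_m+\eta)|F_m|\qquad\text{for all }m\ge m_0 .
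\]
Let $A_n$ be the set of tiles contained in $F_n\setminus E$. Take $L$ as in Lemma \ref{lem:packing}, so large that $|F_n\setminus\bigcup A_n|\le\eps L/4$ for all $n\in J_L$. Call a set of tiles \emph{heavy} if it supports some $q\in\mathcal Q$ of total mass $tL$.

\emph{Claim.} There is $n\in J_L$ such that every $A\subset A_n$ with $|\bigcup(A_n\setminus A)|\le\eps L/4$ is heavy.

Otherwise, choose for each $n\in J_L$ such a set $A_n'$ that is not heavy. Then $|F_n\setminus\bigcup A_n'|\le\eps L/2$, so the sets $A_n'$ are distinct. There are at least $e^{t_1L}$ of them, and each has at most $L/R$ elements. Apply Lemma \ref{lem:chain} to this family, with $\lambda_m=c_m|F_m|$ for $m\ge m_0$. Since $|B_m|\log2\le\eta|F_m|$, we get $q\in\mathcal Q$ supported on some $A_n'$, of mass at least $(t_1-2/R)L\ge tL$. Scaling $q$ down shows that $A_n'$ is heavy. This contradiction proves the claim.

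Fix this $n$. Let $\mathcal Q_n$ be the set of $q\in\mathcal Q$ supported on $A_n$ with total mass $tL$. It is non-empty, compact and convex. Given a probability vector $w$ on $A_n$, the tiles $T$ with $w(T)>4|T|/(\eps L)$ have total size at most $\eps L/4$. So the remaining tiles form a heavy set, and some $q\in\mathcal Q_n$ satisfies
\[
\sum_{T\in A_n}w(T)\frac{q(T)}{|T|}\le\frac4{\eps L}\cdot tL=\Lambda .
\]
By the minimax theorem, a single $q\in\mathcal Q_n$ satisfies $q(T)/|T|\le\Lambda$ for all $T$. Put $f=q(T)/|T|$ on each tile $T$. Then $f$ vanishes on $E$, and $\av f{F_n}=t$. For $m\ge m_0$ we have $\av f{F_m}\le q(B_m)/|F_m|\le c_m+\eta$, and for $m<m_0$ we have $\av f{F_m}=0$.
\end{proof}

\begin{lemma}\label{lem:function}
Let $t$ and $\Lambda$ be as in Lemma \ref{lem:bump}. For every cost sequence $c$ and every $\eta>0$ there is $f:G\to[0,\Lambda]$ such that the sequence $\av f{F_m}$ has limit set $[0,t]$ and $\limsup_m(\av f{F_m}-c_m)\le\eta$.
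\end{lemma}

\begin{proof}
Let $a_j\in(0,t]$ have limit set $[0,t]$. We choose integers $N_j$ and finitely supported functions $f_j$ recursively, starting from $N_1=1$.

Given $N_j$, apply Lemma \ref{lem:bump} with $E$ equal to the union of the sets $F_m$, $m<N_j$, and the supports of $f_1,\dots,f_{j-1}$. Scale the resulting function down to get $f_j$ with $\max_m\av{f_j}{F_m}=a_j$. The maximum is attained at some $m_j\ge N_j$. Choose $N_{j+1}>m_j$ so that $\sum_{i\le j}\av{f_i}{F_m}\le1/(j+1)$ for all $m\ge N_{j+1}$.

The supports are disjoint, so $f=\sum_jf_j$ takes values in $[0,\Lambda]$. For $N_j\le m<N_{j+1}$ we have $0\le\av f{F_m}-\av{f_j}{F_m}\le1/j$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Fix $0<t<\theta(\cF)$ and the corresponding $\Lambda$. Let $\mu_0,\mu_1$ be invariant measures of finite entropy with $\Delta=h_{\mu_1}-h_{\mu_0}>0$. Put $\kappa=\min\{1,\Delta/\Lambda\}$, and define
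\[
\mu^a=\mu_1+\frac{\kappa a}\Delta(\mu_0-\mu_1)\quad(0\le a\le\Lambda),\qquad K=\{\mu^a\mid0\le a\le t\}.
\]
Each $\mu^a$ is a convex combination of $\mu_0$ and $\mu_1$, with entropy $h_{\mu_1}-\kappa a$. We show that $\hB(G_K(\cF),\cF)=h_{\mu_1}$. The upper bound is in Theorem \ref{thm:A}.

Let $\eta>0$. By Lemma \ref{lem:smooth}, for small $\eps$ we have $\hh_\eps(\mu)\ge h_\mu-\eta$ at $\mu_0$ and $\mu_1$, and hence on $K$ by affinity. Let $c$ be any cost sequence, and take $f$ from Lemma \ref{lem:function}. The profile $\Phi(g)=\mu^{f(g)}$ has averages $\av\Phi{F_m}=\mu^{\av f{F_m}}$, so $V(\Phi)=K$. By Proposition \ref{prop:profiles} there is $x\in G_K(\cF)$ with $x\sim\Phi$. Every element of $V_c(x)$ has the form $(\mu^a,v)$ with $a\le v+\eta$. Since $\kappa\le1$,
\[
\hh_\eps(\mu^a)+v\ge h_{\mu_1}-\kappa a-\eta+v\ge h_{\mu_1}-2\eta .
\]
Thus $\cH(G_K(\cF),\hh_\eps)\ge h_{\mu_1}-2\eta$, and \eqref{eq:main} gives
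\[
\hB(G_K(\cF),\cF)=h_{\mu_1}=\max_{\mu\in K}h_\mu=\min_{\mu\in K}h_\mu+\kappa t .
\]
This proves (1).

For (2), take the full shift on an alphabet with at least $e^\Lambda$ letters, which has the specification property. Let $\mu_1$ be the uniform Bernoulli measure and $\mu_0$ the Dirac mass at a fixed point. Then $\Delta\ge\Lambda$, so $\kappa=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang, Improved bounds for the sunflower lemma, \emph{Ann. of Math.} 194 (2021), 795--815.

\bibitem{Bow} R. Bowen, Topological entropy for noncompact sets, \emph{Trans. Amer. Math. Soc.} 184 (1973), 125--136.

\bibitem{CL} N.-P. Chung and H. Li, Homoclinic groups, IE groups, and expansive algebraic actions, \emph{Invent. Math.} 199 (2015), 805--858.

\bibitem{Dow} T. Downarowicz, Entropy structure, \emph{J. Anal. Math.} 96 (2005), 57--116.

\bibitem{DFR} T. Downarowicz, B. Frej and P.-P. Romagnoli, Shearer's inequality and infimum rule for Shannon entropy and topological entropy, \emph{Contemp. Math.} 669 (2016), 63--75.

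\bibitem{DHZ} T. Downarowicz, D. Huczek and G. Zhang, Tilings of amenable groups, \emph{J. Reine Angew. Math.} 747 (2019), 277--298.

\bibitem{GS} Y. Gutman and A. \'Spiewak, Around the variational principle for metric mean dimension, \emph{Studia Math.} 261 (2021), 345--360.

\bibitem{JLY} Y. Ji, J. Li and R. Yang, On the metric mean dimensions of saturated sets, arXiv:2412.09218.

\bibitem{KL} D. Kerr and H. Li, \emph{Ergodic Theory: Independence and Dichotomies}, Springer, 2016.

\bibitem{LL} J. H. Lutz and N. Lutz, Algorithmic information, plane Kakeya sets, and conditional dimension, \emph{ACM Trans. Comput. Theory} 10 (2018), Art. 7.

\bibitem{PS} C.-E. Pfister and W. G. Sullivan, On the topological entropy of saturated sets, \emph{Ergodic Theory Dynam. Systems} 27 (2007), 929--956.

\bibitem{Phe} R. R. Phelps, \emph{Lectures on Choquet's Theorem}, 2nd ed., Lecture Notes in Math. 1757, Springer, 2001.

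\bibitem{RTZ} X. Ren, X. Tian and Y. Zhou, On the topological entropy of saturated sets for amenable group actions, \emph{J. Dynam. Differential Equations} 35 (2023), 2873--2904; arXiv:2008.05843.

\bibitem{Sig} K. Sigmund, On dynamical systems with the specification property, \emph{Trans. Amer. Math. Soc.} 190 (1974), 285--299.

\bibitem{SZ} P. Sun and W. Zhang, Uniform separation property implies asymptotic $h$-expansiveness, arXiv:2612.20767.

\bibitem{Yuan} Y. Yuan, A variational principle for the Bowen metric mean dimension of saturated set, arXiv:2312.15647.

\bibitem{Zha} R. Zhang, Topological pressure of generic points for amenable group actions, \emph{J. Dynam. Differential Equations} 30 (2018), 1583--1606.

\bibitem{ZRZ} W. Zhang, X. Ren and Y. Zhang, Upper capacity entropy and packing entropy of saturated sets for amenable group actions, \emph{Discrete Contin. Dyn. Syst.} 43 (2023), 2812--2834.

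\bibitem{ZC} D. Zheng and E. Chen, Bowen entropy for actions of amenable groups, \emph{Israel J. Math.} 212 (2016), 895--911.

\end{thebibliography}

\end{document}
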